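\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pt}{\ensuremath{\mathbf{P}}}
\newcommand{\NC}{\ensuremath{\mathbf{NC}}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathbf{co}\text{-}\mathbf{NP}}}
\newcommand{\Sig}{\ensuremath{\mathbf{\Sigma}_2^p}}
\newcommand{\Pit}{\ensuremath{\mathbf{\Pi}_2^p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{On the complexity of making a chip-firing game infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"orner and Lov\'asz asked for the least number of chips with which the chip-firing game on a given digraph can go on forever. We prove that deciding whether $k$ chips suffice is \Sig-complete, even for strongly connected simple digraphs in which one vertex meets every directed cycle. On the same digraphs, the least number of chips is \Sig-hard to approximate within some constant factor. We also prove that the chip-firing halting problem is \Pt-complete for undirected paths with multiple edges.
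\end{abstract}

\maketitle

\section{Introduction}

In the chip-firing game \cite{BLS,BL}, chips lie on the vertices of a digraph, and a vertex that has a chip for each of its out-edges may send one chip along each of them. Three algorithmic questions arise. Can a given distribution be reached from another? Does the game from a given distribution halt? What is the least number $c(G)$ of chips that allows an infinite game on $G$?

Hujter, Kiss and T\'othm\'er\'esz \cite{HKT} placed the first question in \coNP, and T\'othm\'er\'esz \cite{T} showed that it has no polynomial algorithm unless the polynomial hierarchy collapses. The second question is \NP-complete \cite{FL}, even for simple digraphs \cite{BDJO}. The third was raised by Bj\"orner and Lov\'asz \cite{BL}. For Eulerian digraphs, $c(G)$ is the size of a minimum feedback arc set, and deciding whether $c(G)\le k$ is \NP-complete \cite{KT,PP}. For strongly connected digraphs, Dubussy and Michalski \cite{DM} recently gave formulas for $c(G)$, which involve objects of possibly exponential size.

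We determine the complexity of the third question. Deciding whether $c(G)\le k$ is complete for \Sig, the second level of the polynomial hierarchy. The hardness holds for simple digraphs, and it persists if a small constant relative error is allowed. Hence, unless $\NP=\coNP$, no formula for $c(G)$ gives short certificates in the way that feedback arc sets do in the Eulerian case. The proof builds a digraph on which choosing a distribution amounts to choosing a binary word, and playing the game compares this word with every word of a linear code.

Our second result concerns the halting problem on Eulerian digraphs with multiple edges, which was placed in $\NP\cap\coNP$ in \cite{HKT}. We show that it is \Pt-complete already for undirected paths. In contrast, the sandpile on a simple path can be predicted in \NC\ \cite{MN}.

Both results are lower bounds. They do not answer the three problems posed at the end of \cite{HKT}. The second one needs exponentially large multiplicities, so it says nothing about the square lattice. Section~\ref{s:open} lists some questions that the results raise.

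\section{Preliminaries}

\subsection{Digraphs}

All digraphs below are strongly connected, have at least two vertices, and have no loops. Parallel edges are allowed, and a digraph without them is \emph{simple}. We write $d(u,v)$ for the number of edges from $u$ to $v$, and $d^+(v)$ for the out-degree of $v$. An undirected edge stands for two opposite directed edges. In the input of an algorithm, multiplicities and numbers of chips are written in binary.

The \emph{Laplacian} $L\in\Z^{V\times V}$ has entries $L(v,v)=-d^+(v)$ and $L(u,v)=d(v,u)$ for $u\ne v$. Its kernel contains a vector $p$ with positive integer coordinates \cite[Proposition~4.1]{BL}. We write $\one$ for the all-ones vector and $|x|$ for the sum of the coordinates of $x$.

\subsection{Chip-firing}

A \emph{distribution} is a nonnegative vector $x\in\Z^V$. A vertex $v$ with $x(v)\ge d^+(v)$ may \emph{fire}, which adds the column of $L$ indexed by $v$ to $x$. A \emph{legal game} is a sequence of such firings, and its \emph{firing vector} counts the firings of each vertex.

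\begin{thm}[{\cite[Theorem~1.1]{BL}}]\label{t:abelian}
If one legal game from $x$ reaches a distribution in which no vertex can fire, then all legal games from $x$ are finite.
\end{thm}

In this case $x$ is \emph{terminating}, and otherwise it is \emph{non-terminating}. The \emph{halting problem} asks whether a given distribution is terminating. The next criterion is a standard form of the least action principle, see for example \cite{FL}.

\begin{lemma}\label{l:action}
A distribution $x$ is terminating if and only if $x+Lf\le d^+-\one$ for some $f\in\Z^V$.
\end{lemma}

\begin{proof}
If $x$ is terminating, take the firing vector of a maximal game. Conversely, let $f$ be given. After adding a multiple of $p$, we may assume $f\ge0$. Suppose that a legal game fires some vertex $v$ more than $f(v)$ times, and let $g$ be its firing vector just before this first happens. Then $g\le f$ and $g(v)=f(v)$, so $(x+Lg)(v)\le(x+Lf)(v)<d^+(v)$. Thus $v$ cannot fire, a contradiction.
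\end{proof}

\subsection{The least number of chips}

Let
\[
c(G)=\min\{|x| : x \text{ is a non-terminating distribution on } G\}.
\]
Parallel edges can be removed without changing this number.

\begin{lemma}\label{l:subdivide}
Let $G'$ be the simple digraph obtained by replacing every edge of $G$ by a directed path of length two. Then $c(G')=c(G)$.
\end{lemma}

\begin{proof}
A firing of $v$ in $G$ is imitated in $G'$ by firing $v$ and then the new vertices on its out-edges. By Theorem~\ref{t:abelian}, a distribution supported on $V(G)$ is therefore terminating on $G'$ exactly if it is terminating on $G$. Every distribution on $G'$ can be moved onto $V(G)$ by legal firings of the new vertices. This changes neither its size nor whether it terminates.
\end{proof}

\subsection{Two results from complexity theory}

Recall that \Sig\ consists of the problems whose yes-instances have a certificate of polynomial size that can be verified in \coNP. Their complements form \Pit. Our upper bound uses a result of Farrell and Levine.

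\begin{thm}[{\cite[Section~3]{FL}}]\label{t:FL}
The halting problem on strongly connected digraphs with multiple edges is in \NP.
\end{thm}

For the lower bound, consider a CNF formula with at most three literals per clause, whose variables are divided into \emph{universal} and \emph{existential} ones. Call it \emph{true} if every assignment of the universal variables extends to a satisfying assignment. Call it \emph{$\eta$-false} if there is an assignment of the universal variables all of whose extensions violate at least an $\eta$ fraction of the clauses.

\begin{thm}[Haviv, Regev and Ta-Shma \cite{HRT}]\label{t:HRT}
There are an integer $B\ge1$ and a rational $0<\eta\le1$ such that it is \Pit-hard to distinguish true formulas from $\eta$-false formulas, even if every variable occurs at most $B$ times.
\end{thm}

\section{The least number of chips on general digraphs}\label{s:least}

The following is our main theorem.

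\begin{thm}\label{t:main}
Deciding whether $c(G)\le k$ for a strongly connected digraph $G$ and a positive integer $k$ is \Sig-complete. Moreover, there is a constant $\varepsilon>0$ for which it is \Sig-hard to distinguish $c(G)\le k$ from $c(G)>(1+\varepsilon)k$, even if $G$ is simple and has a vertex that meets every directed cycle.
\end{thm}

The reduction passes through an intermediate problem.

\begin{defn}
A \emph{parity system} has variables $1,\dots,n$ and checks $1,\dots,m$. Check $i$ has a nonempty set $S_i$ of variables and a positive integer weight $w_i$, and every variable lies in some $S_i$. For $s\in\{0,1\}^m$ and $b\in\{0,1\}^n$, check $i$ is \emph{odd} or \emph{even} according to the parity of $s_i+\sum_{j\in S_i}b_j$. The \emph{size} and the \emph{value} of the system are
\[
W=\sum_{i=1}^m w_i|S_i|
\qquad\text{and}\qquad
\mu=\min_s\,\max_b\sum_{\text{check } i\text{ is odd}}w_i .
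\]
\end{defn}

\subsection{From parity systems to digraphs}

We let one vertex serve as a clock, and we use the Chinese remainder theorem to make the clock run through all vectors $b$. A counter read modulo several integers also underlies the hardness of halting in \cite{BDJO}. Here the reduction cannot prescribe the initial distribution, so we have to control all distributions at once.

\begin{prop}\label{p:digraph}
Fix a rational $\delta>0$. Given a parity system of size $W$ and value $\mu$, one can construct in time polynomial in $W$ an integer $M\ge4$ and a strongly connected simple digraph $G$ such that
\[
\bigl|c(G)-M(W+\mu)\bigr|\le\delta MW .
\]
One vertex of $G$ meets every directed cycle.
\end{prop}

\begin{proof}
By Lemma~\ref{l:subdivide}, it is enough to construct such a digraph with parallel edges, provided that the total number of edges is polynomial in $W$.

Put $\omega_j=\sum_{i:\,j\in S_i}w_i$. Then $\omega_j\ge1$ and $\sum_j\omega_j=W$. By the prime number theorem, there is an integer $M_0$, depending only on $\delta$, such that $[z,(1+\delta)z]$ contains at least $\sqrt z$ primes whenever $z\ge M_0$. Let $M=\max\{M_0,n^2,\lceil1/\delta\rceil,4\}$. We can then greedily choose distinct odd primes $q_1,\dots,q_n$ with
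\[
M\omega_j\le q_j\le(1+\delta)M\omega_j .
\]

The digraph has vertices $h$, $u_1,\dots,u_n$ and $v_1,\dots,v_m$, and the following edges:
\begin{itemize}
\item one edge from $h$ to each $u_j$;
\item $Mw_i$ edges from $u_j$ to $v_i$ whenever $j\in S_i$;
\item $q_j-M\omega_j$ edges from $u_j$ to $h$;
\item $2Mw_i$ edges from $v_i$ to $h$.
\end{itemize}
Thus $d^+(h)=n$, $d^+(u_j)=q_j$ and $d^+(v_i)=2Mw_i$. The digraph is strongly connected, it has polynomially many edges, and each directed cycle contains $h$.

We first find the non-terminating distributions. Starting from $x$, fire $h$ only when no other vertex can fire. Consider the moment when $h$ has fired $t$ times and no other vertex can fire. By then, $u_j$ has fired
\[
f_j(t)=\left\lfloor\frac{x(u_j)+t}{q_j}\right\rfloor
\]
times, and the number of chips outside $h$ is
\[
R_x(t)=\sum_{j=1}^n\Bigl(\bigl(x(u_j)+t\bigr)\bmod q_j\Bigr)
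+\sum_{i=1}^m\Bigl(\Bigl(x(v_i)+Mw_i\sum_{j\in S_i}f_j(t)\Bigr)\bmod 2Mw_i\Bigr).
\]
We use these formulas to define $f_j(t)$ and $R_x(t)$ for all integers $t\ge0$. The game continues past the moment in question exactly if $h$ has at least $n$ chips. Hence
\begin{equation}\label{e:criterion}
x\text{ is non-terminating}\iff |x|\ge n+R_x(t)\text{ for all }t\ge0 .
\end{equation}

Let $s_i$ be the parity of $\lfloor x(v_i)/(Mw_i)\rfloor$, and let $b_j$ be the parity of $f_j(t)$. The term of $R_x(t)$ that belongs to $v_i$ equals
\begin{equation}\label{e:term}
\bigl(x(v_i)\bmod Mw_i\bigr)+
\begin{cases}
Mw_i&\text{if check $i$ is odd for $s$ and $b$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For the upper bound, take a vector $s$ that attains the minimum in the definition of $\mu$. Put $x(u_j)=0$ and $x(v_i)=Mw_is_i$. By \eqref{e:term},
\[
n+R_x(t)\le n+\sum_j(q_j-1)+M\mu=\sum_jq_j+M\mu\qquad\text{for all }t\ge0 .
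\]
So far we have placed exactly $R_x(0)$ chips, so we can choose $x(h)\ge0$ such that $|x|=\sum_jq_j+M\mu$. By \eqref{e:criterion}, $x$ is non-terminating. Therefore
\[
c(G)\le(1+\delta)MW+M\mu .
\]

For the lower bound, let $x$ be any non-terminating distribution, and define $s$ from $x$ as above. Choose $b$ so that the odd checks have total weight at least $\mu$. For each $j$, choose $e_j\in\{1,2\}$ so that
\[
r_j=(b_j+1)q_j-e_j-x(u_j)
\]
is even. By the Chinese remainder theorem, there is an integer $t'\ge0$ with $t'\equiv r_j/2\pmod{q_j}$ for all $j$. For $t=2t'$ we get
\[
x(u_j)+t\equiv b_jq_j+(q_j-e_j)\pmod{2q_j}.
\]
Thus $f_j(t)$ has parity $b_j$, and the term of $R_x(t)$ that belongs to $u_j$ is at least $q_j-2$. Now \eqref{e:criterion} and \eqref{e:term} give
\[
|x|\ge n+\sum_j(q_j-2)+M\mu\ge MW-n+M\mu .
\]
Since $n\le W\le\delta MW$, this finishes the proof.
\end{proof}

\subsection{Hardness of parity systems}

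The total weight of a parity system minus its value is a weighted covering radius of a binary linear code. McLoughlin \cite{McL} proved that the covering radius is \Pit-hard to compute, and Guruswami, Micciancio and Regev \cite{GMR} proved that it is \Pit-hard to approximate within some constant. The next proposition is a variant of the latter result. We include a proof because Proposition~\ref{p:digraph} requires a gap proportional to $W$.

\begin{prop}\label{p:parity}
Let $B$ and $\eta$ be as in Theorem~\ref{t:HRT}. There is an integer $C$ with the following property. Given a formula with $\ell\ge1$ clauses in which every variable occurs at most $B$ times, one can construct in polynomial time a parity system with $\ell\le W\le C\ell$ and an integer $0\le\tau\le W$ such that
\begin{enumerate}
\item if the formula is true, then $\mu\ge\tau$;
\item if the formula is $\eta$-false, then $\mu\le\tau-\eta\ell$.
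\end{enumerate}
\end{prop}

\begin{proof}
We may assume that every variable occurs, so there are at most $3\ell$ variables. The \emph{quota} of an existential variable is $B$, and that of a universal variable is $2B$. Let $N$ be the sum of the quotas.

Let $U$ consist of the clauses, the existential variables, and the literals of the universal variables. For a literal $\lambda$, let $e(\lambda)\in U$ be its variable if that is existential, and $\lambda$ itself otherwise. We define subsets of $U$ called \emph{blocks}, each with a price:
\begin{enumerate}
\item[(a)] the singleton of each clause, with price $1$;
\item[(b)] the set $\{e(\lambda)\}\cup Q$ for each literal $\lambda$ and each (possibly empty) set $Q$ of clauses containing $\lambda$, with price the quota of the variable of $\lambda$;
\item[(c)] the set $\{z,\neg z\}$ for each universal variable $z$, with price $B$.
\end{enumerate}
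Blocks arising from different pairs $(\lambda,Q)$ count as different. Each block of type (b) or (c) \emph{belongs} to the variable used to define it. Every singleton of $U$ is a block of price at most $2B$.

For a family $\mathcal F$ of blocks, let $\partial\mathcal F$ be the set of elements that lie in an odd number of its members. For $\sigma\subseteq U$, let $\cost(\sigma)$ be the least total price of a family with $\partial\mathcal F=\sigma$. Put $\rho=\max_\sigma\cost(\sigma)$.

We claim that $\rho\le N$ if the formula is true. Take any $\sigma\subseteq U$. If exactly one literal of a universal variable lies in $\sigma$, make that literal true. Assign the other universal variables arbitrarily, and extend to a satisfying assignment. Let each clause in $\sigma$ choose one of its true literals. For a variable $z$, let $Q_z$ be the set of clauses that chose the true literal of $z$, so $|Q_z|\le B$. Then $\sigma$ is the disjoint union of the sets
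\[
\sigma_z=Q_z\cup\bigl(\sigma\cap\{e(z),e(\neg z)\}\bigr).
\]
If $\sigma_z\setminus Q_z$ has one element, then $\sigma_z$ is a block of type (b). Otherwise $\sigma_z$ is a disjoint union of at most $B$ blocks of type (a) and, for universal $z$, possibly the block $\{z,\neg z\}$. In both cases the price is at most the quota of $z$. This proves the claim.

Next we claim that $\rho\ge N+\eta\ell$ if the formula is $\eta$-false. Fix a universal assignment that witnesses this. Let $\sigma$ consist of its true literals, all existential variables and all clauses, and let $\partial\mathcal F=\sigma$. For each variable $z$, the set $\sigma$ meets $\{e(z),e(\neg z)\}$ in one element. The only blocks that meet this set in an odd number of elements are the blocks of type (b) belonging to $z$, so $\mathcal F$ contains one of them. Call $z$ \emph{regular} if $\mathcal F$ contains no further block belonging to $z$. Suppose that there are $\alpha$ irregular variables and that $\mathcal F$ has $\beta$ blocks of type (a). Then the price of $\mathcal F$ is at least $N+B\alpha+\beta$.

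The block of a regular universal variable comes from its true literal. Assign each regular existential variable so that the literal of its block is true, and assign the other existential variables arbitrarily. Every clause lies in some member of $\mathcal F$, and it is satisfied if that member belongs to a regular variable. Hence at most $B\alpha+\beta$ clauses are violated. It follows that $B\alpha+\beta\ge\eta\ell$, which proves the second claim.

The parity system has one variable for each block. For each block $A$, it has a check containing only the variable $A$, whose weight is the price of $A$. For each $e\in U$, it has a check of weight $2B$ containing all blocks through $e$. There are at most $\ell+3\ell(2^{B+1}+1)$ blocks, and each contributes at most $2B+2B(B+1)$ to $W$. Hence $\ell\le W\le C\ell$, where $C$ depends only on $B$. Let $T$ be the total weight of the checks. Then $N\le T\le W$.

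It remains to show that $\mu=T-\rho$, for then $\tau=T-N$ has the required properties. Given $s$, let $b^0$ be the unique vector for which all block checks are odd, and let $\sigma$ be the set of elements whose check is even for $b^0$. Every $\sigma\subseteq U$ arises from some $s$. If $b$ differs from $b^0$ exactly on the family $\mathcal F$, then the even checks have total weight
\[
(\text{price of }\mathcal F)+2B\,|\sigma\mathbin{\triangle}\partial\mathcal F| .
\]
For $e\in\sigma\mathbin{\triangle}\partial\mathcal F$, adding a singleton block $\{e\}$ to $\mathcal F$, or removing it if it is present, does not increase this quantity. So its minimum over $\mathcal F$ is $\cost(\sigma)$, and the largest weight of the odd checks is $T-\cost(\sigma)$. Minimizing over $s$ gives $\mu=T-\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A certificate for $c(G)\le k$ is a non-terminating distribution with at most $k$ chips. By Theorem~\ref{t:FL}, it can be verified in \coNP. Hence the problem is in \Sig.

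For the hardness, apply Proposition~\ref{p:parity} to a formula from Theorem~\ref{t:HRT}, and then apply Proposition~\ref{p:digraph} with $\delta=\eta/(4C)$. The error $\delta MW$ is at most $M\eta\ell/4$. Put
\[
k=\Bigl\lfloor M\Bigl(W+\tau-\tfrac34\eta\ell\Bigr)\Bigr\rfloor ,
\]
and note that $1\le k<2CM\ell$. If the formula is $\eta$-false, then $c(G)\le k$. If it is true, then
\[
c(G)\ge M\Bigl(W+\tau-\tfrac14\eta\ell\Bigr)\ge k+\tfrac12M\eta\ell>\Bigl(1+\frac{\eta}{4C}\Bigr)k .
\]
Thus $\varepsilon=\eta/(4C)$ works.
\end{proof}

\subsection{Consequences}

\begin{cor}
Unless $\NP=\coNP$, the problem of deciding $c(G)\le k$ for simple digraphs is neither in \NP\ nor in \coNP. Unless $\Sig=\Pit$, no polynomial algorithm approximates $c(G)$ within the factor $1+\varepsilon$, even with an oracle for the halting problem.
\end{cor}

\begin{proof}
The class \Sig\ contains both \NP\ and \coNP, which gives the first statement. By Theorems~\ref{t:FL} and~\ref{t:main}, an algorithm as in the second statement would imply $\Sig=\Pt^{\NP}$, and the latter class is closed under complement.
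\end{proof}

The theorem also applies to the Riemann--Roch theory of digraphs, whose connection with non-terminating distributions is developed in \cite{KT,HT}. The \emph{rank} of $D\in\Z^V$ is the largest $r\ge-1$ such that for every distribution $x$ with $|x|\le r$ there is an $f\in\Z^V$ with $D-x-Lf\ge0$. Computing the rank is \NP-hard for undirected graphs \cite{KT}.

\begin{cor}
Deciding whether a given $D\in\Z^V$ has rank at least $k$ is \Pit-hard for strongly connected simple digraphs.
\end{cor}

\begin{proof}
By Lemma~\ref{l:action}, the rank of $d^+-\one$ is $c(G)-1$.
\end{proof}

\section{The halting problem on undirected paths}\label{s:paths}

The usual proofs of \Pt-hardness for chip-firing lay out the wires of a circuit in the graph \cite{MN}. In the plane this meets an obstacle, since two such wires cannot cross \cite{GG}. With multiple edges, no crossing is needed.

\begin{thm}\label{t:path}
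The halting problem for undirected paths with multiple edges is \Pt-complete under logarithmic space reductions.
\end{thm}

The idea is to store the values of all gates as the digits of a single integer, as Karloff and Ruzzo \cite{KR} did for the iterated mod problem. Here this integer is the net number of firings across an edge.

An \emph{arm} is a path $v_0,\dots,v_m$ with $a_i\ge1$ undirected edges between $v_{i-1}$ and $v_i$, together with integers $y(v_0),\dots,y(v_{m-1})$. Its \emph{output} is the number $t_m$ given by
\begin{equation}\label{e:arm}
t_0=0,\qquad t_{i+1}=a_{i+1}\left\lfloor\frac{t_i+y(v_i)}{a_{i+1}}\right\rfloor .
\end{equation}

\begin{lemma}\label{l:arms}
Let $x$ be a distribution on a path with multiple edges, and put $y=d^+-\one-x$. Regard the path as two arms ending in a common vertex $z$, and let $t$ and $t'$ be their outputs. Then $x$ is terminating if and only if $t+t'+y(z)\ge0$.
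\end{lemma}

\begin{proof}
By Lemma~\ref{l:action}, $x$ is terminating exactly if $Lf\le y$ has an integer solution. On each arm, put $g_0=0$ and $g_i=a_i(f(v_i)-f(v_{i-1}))$. As $f$ varies, the numbers $g_i$ with $i\ge1$ range independently over the multiples of $a_i$. For $i<m$, the inequality at $v_i$ says that $g_{i+1}\le g_i+y(v_i)$. By induction these inequalities imply $g_i\le t_i$, and they are satisfied by $g_i=t_i$. The inequality at $z$ says that the last numbers $g_m$ of the two arms have sum at least $-y(z)$.
\end{proof}

Consider a circuit with values $b_0,b_1,\dots,b_n\in\{0,1\}$, where $b_0=0$ is a dummy. Gate $i\ge1$ has inputs $j,k<i$ and a \emph{type} $\theta_i\in\{0,1,2,3\}$, and $b_i=1$ exactly if $b_j+b_k<\theta_i$. The four types are constant $0$, NOR, NAND and constant $1$. Put
\[
N_i=\sum_{l=0}^ib_l\,16^{\,i-l},\qquad
\alpha_i=16+\frac{16^{\,j-i+1}+16^{\,k-i+1}}4,\qquad
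\beta_i=\frac78+\frac{\theta_i}4 .
\]
Note that $\alpha_i$ and $\beta_i$ depend only on the description of gate $i$, and that $32/33\le16/\alpha_i<1$.

\begin{lemma}\label{l:gate}
For $1\le i\le n$,
\[
N_i=\left\lfloor\frac{16}{\alpha_i}\,\bigl\lfloor\alpha_iN_{i-1}\bigr\rfloor+\beta_i\right\rfloor .
\]
\end{lemma}

\begin{proof}
The number $16^{\,j-i+1}N_{i-1}=\sum_{l<i}b_l16^{\,j-l}$ is the sum of a multiple of $16$, the bit $b_j$, and a number in $[0,1/15)$. The same holds with $k$ in place of $j$. So with $s=b_j+b_k$, the fractional part $\varphi$ of $\alpha_iN_{i-1}$ lies in $[s/4,\,s/4+1/30)$. Put $\varphi'=16\varphi/\alpha_i$. Then $s/4-1/66\le\varphi'<s/4+1/30$.

The right side of the asserted equation is $16N_{i-1}+\lfloor\beta_i-\varphi'\rfloor$. The number $\beta_i-\varphi'$ is within $1/30$ of $7/8+(\theta_i-s)/4$. The latter lies in $[9/8,13/8]$ if $s<\theta_i$, and in $[3/8,7/8]$ otherwise. Hence $\lfloor\beta_i-\varphi'\rfloor=b_i$.
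\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:path}]
In \eqref{e:arm} we have $|t_{i+1}-t_i|\le|y(v_i)|+a_{i+1}$, so all the numbers have polynomial length. By Lemma~\ref{l:arms}, the problem is in \Pt.

For the hardness, we use the \Pt-complete problem of evaluating a topologically ordered circuit of constants and two-input NOR gates \cite{GHR}. Write such a circuit in the above form, with output $b_n$, so that $b_0$ is an input only of the constant gates. The numbers $A_i=16^i\alpha_i$ are integers. Put
\[
P=8\prod_{i=1}^nA_i,\qquad U_i=16^{\,n-i}P .
\]
Define an arm $v_0,\dots,v_{2n}$ by
\[
a_{2i-1}=\frac{U_{i-1}}{\alpha_i},\qquad a_{2i}=U_i,\qquad
y(v_{2i-2})=0,\qquad y(v_{2i-1})=\beta_iU_i
\]
for $1\le i\le n$. All these numbers are integers. We claim that $t_{2i}=U_iN_i$. This holds for $i=0$. If it holds for $i-1$, then $t_{2i-1}=(U_{i-1}/\alpha_i)\lfloor\alpha_iN_{i-1}\rfloor$, and Lemma~\ref{l:gate} gives the claim for $i$. So the output of the arm is $PN_n$.

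The bit $b_n$ is the last digit of $N_n$, and we use the second arm to cancel all the other digits. Build it in the same way from the circuit with the same wiring, in which gate $i<n$ has type $3-\theta_i$ and gate $n$ has type $0$. By induction, gate $i$ of this circuit has value $1-b_i$ for $1\le i<n$, and its last gate has value $0$. Hence the sum of the two outputs is
\[
P\Bigl(b_n+\sum_{i=1}^{n-1}16^{\,n-i}\Bigr).
\]
Identify the last vertices of the two arms to a vertex $z$, and put
\[
y(z)=-P\Bigl(1+\sum_{i=1}^{n-1}16^{\,n-i}\Bigr),\qquad x=d^+-\one-y .
\]
On each arm,
\[
y(v_{2i-1})\le\tfrac{13}8U_i<\tfrac{65}{33}U_i\le d^+(v_{2i-1}),
\]
and $y\le0$ at all other vertices. Thus $x$ is a distribution. By Lemma~\ref{l:arms}, it is terminating exactly if $b_n=1$.

Every number in the instance is obtained from the description of the circuit by a bounded number of iterated sums, iterated products and divisions. These can be computed in logarithmic space \cite{HAB}.
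\end{proof}

\section{Open questions and related problems}\label{s:open}

On Eulerian digraphs, $c(G)$ is as easy to approximate as a minimum feedback arc set. On general digraphs, Theorem~\ref{t:main} only rules out factors close to $1$.

\begin{prob}
Can $c(G)$ be approximated within a polylogarithmic factor in polynomial time for all strongly connected digraphs? Can it be approximated within a constant factor with an \NP\ oracle?
\end{prob}

The digraphs of Section~\ref{s:least} have large out-degrees, and they need not be planar.

\begin{prob}
Is deciding $c(G)\le k$ still \Sig-hard for digraphs of bounded out-degree, or for planar digraphs?
\end{prob}

\end{document}
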